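\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the minimum-change Chung-Feller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chung-Feller theorem says that the number of Dyck paths with $2k$ steps and $e$ flaws is the same for all $e=0,\ldots,k$. M\"utze, Standke and Wiechert strengthened it with a bijection $f$ that adds one flaw and changes only two steps. We give a one-page proof of their theorem, for the same mapping $f$. We measure each path against the horizontal line halfway between its endpoints. The first flip made by $f$ preserves the number of down-steps below this line, and the second preserves the number of up-steps below it. A single counting lemma shows this, and it also shows that both flips are injective. As an application, we obtain a short proof that iterating $f$ flips every position once, and hence the known cycle-factors of the odd graph and the middle levels graph.
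\end{abstract}

\maketitle

\section{Introduction}

One of the best-known explanations of the formula $C_k=\frac{1}{k+1}\binom{2k}{k}$ for the Catalan numbers divides $\binom{2k}{k}$ lattice paths into $k+1$ classes of equal size. Throughout, $k\geq 1$ is fixed, and a \emph{path} starts at the origin and has $2k$ steps, each of which is an \emph{up-step} $(1,1)$ or a \emph{down-step} $(1,-1)$. A step lies \emph{below} a horizontal line if its midpoint does, and it \emph{touches} the line if one of its endpoints is on it. A path with $k$ up-steps is a \emph{Dyck path}, and its \emph{flaws} are its down-steps below the line $y=0$. We write $D_{2k}^e$ for the set of Dyck paths with exactly $e$ flaws.

\begin{theorem}[\cite{Mac09,CF49}]
\label{thm:cf}
Each of the sets $D_{2k}^0,D_{2k}^1,\ldots,D_{2k}^k$ has $C_k$ elements.
\end{theorem}

The usual combinatorial proofs exchange two subpaths \cite{Hod55,Che08} or shift the steps cyclically \cite{Nar67}, and these operations may alter a path almost everywhere. M\"utze, Standke and Wiechert \cite{MSW18} discovered that it is enough to \emph{flip} two steps, where flipping replaces an up-step by a down-step or vice versa.

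\subsection{Our results}

We give a short proof of their theorem. Their bijection is the composition $f(x):=h(g(x))$ of the following two mappings. Steps are always counted from left to right.
\begin{itemize}
\item For $x\in D_{2k}^e$ with $e<k$, let $d$ be the number of down-steps of $x$ that start on the line $y=0$. The mapping $g$ flips the $(d+1)$-th of the down-steps that touch this line.
\item For a path $z$ with $k+1$ up-steps, let $u$ be the number of up-steps of $z$ that start on the line $y=1$. The mapping $h$ flips the $u$-th of the up-steps that touch this line.
\end{itemize}

\begin{theorem}[\cite{MSW18}]
\label{thm:main}
Let $k\geq 1$ and $0\leq e<k$. Then $f$ maps $D_{2k}^e$ bijectively onto $D_{2k}^{e+1}$, and it changes every path in $D_{2k}^e$ in exactly two positions.
\end{theorem}

Our proof extends the notion of flaws to the intermediate path $g(x)$. The \emph{midline} of a path ending at height $2m$ is the line $y=m$. The lines $y=0$ and $y=1$ above are thus the midlines of $x$ and $z$. Let $d^-(x)$ and $u^-(x)$ be the numbers of down-steps and up-steps of a path $x$ that lie below its midline. Let $E_{2k}^e$ be the set of paths $z$ with $k+1$ up-steps and $d^-(z)=e$. We prove the following refinement of Theorem~\ref{thm:main}.

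\begin{theorem}
\label{thm:refined}
Let $k\geq 1$ and $0\leq e<k$. Then $g\colon D_{2k}^e\to E_{2k}^e$ and $h\colon E_{2k}^e\to D_{2k}^{e+1}$ are bijections.
\end{theorem}

It turns out that $g$ flips the only down-step touching the midline whose flip preserves $d^-$, and that $h$ flips the only up-step touching the midline whose flip preserves $u^-$. This explains the indices $d+1$ and $u$ in their definitions; see Table~\ref{tab:example}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|ccccccc}
 & $x$ & $g(x)$ & $f(x)$ & $g(f(x))$ & $f^2(x)$ & $g(f^2(x))$ & $f^3(x)$ \\ \hline
path & 111000 & 11100\underline{1} & 1\underline{0}1001 & 101\underline{1}01 & 10\underline{0}101 & 1001\underline{1}1 & \underline{0}00111 \\
$d^-$ & 0 & 0 & 1 & 1 & 2 & 2 & 3 \\
$u^-$ & 0 & 1 & 1 & 2 & 2 & 3 & 3
\end{tabular}
\medskip
\caption{Applying $g$ and $h$ alternately for $k=3$. Up-steps are written as 1 and down-steps as 0, and the step just flipped is underlined.}
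\label{tab:example}
\end{table}

\subsubsection{Related work}

The original proof of Theorem~\ref{thm:main} rests on four lemmas \cite[Lemmas 6--8 and 10]{MSW18} (we use the numbering of the arXiv version). Two of them determine the inverses of $g$ and $h$, by a system of crossing counts on both sides of the flipped step and a case distinction on its height. The third locates the two flips relative to each other, and the fourth counts the flaws. Here one counting lemma does all of this work, and no inverse has to be guessed. We keep the last step of the original proof, which turns injections into bijections by a reflection.

The closest later work is by M\"utze, Nummenpalo and Walczak \cite{MNW21}. They define the order of the flips recursively, and they give a short direct proof that the resulting sequences partition the paths with $k$ or $k+1$ up-steps. To get Theorem~\ref{thm:main} from this statement, one must also count the flaws along each sequence and identify the recursion with $f$. In \cite{MSW18} this identification is the content of Lemmas 13 and 14. Our proof works with $f$ itself and uses neither induction nor a decomposition of paths.

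The classes $E_{2k}^e$ have appeared before. Huq \cite[Section 2.3]{Huq09} considers them, with a down-step prepended to each path, and uses the cycle lemma to show that they have equal size. The principle of telling the neighbors of a vertex apart by a counting statistic also underlies the lexical matchings of Kierstead and Trotter \cite{KT88}. We use no result from these works. What is new here is the observation that $g$ and $h$ preserve $d^-$ and $u^-$, and the proof that comes from it.

\subsubsection{Applications}

The same lemma gives the following property of $f$, whose proof in \cite{MSW18} needs a further induction.

\begin{theorem}[\cite{MSW18}]
\label{thm:once}
For $x\in D_{2k}^0$, the $2k$ flips that lead from $x$ to $f^k(x)$ take place at distinct positions. Hence $f^k(x)$ is the reflection of $x$ in the line $y=0$.
\end{theorem}

The \emph{odd graph} $O_{2k+1}$ is the disjointness graph of the $k$-subsets of $\{1,\ldots,2k+1\}$. The \emph{middle levels graph} $M_{2k+1}$ is the bipartite inclusion graph between the $k$-subsets and the $(k+1)$-subsets of this set.

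\begin{theorem}[\cite{MSW18}]
\label{thm:factors}
The vertex set of $O_{2k+1}$ can be partitioned into cycles of length $2k+1$, and that of $M_{2k+1}$ into cycles of length $4k+2$.
\end{theorem}

We do not revisit the constant-time algorithm for $f$ given in \cite{MSW18}.

\section{Proofs}

We first determine the effect of one flip on $d^-$ and $u^-$, and then deduce Theorems~\ref{thm:main}--\ref{thm:factors}.

\subsection{Combinatorial properties of a single flip}

From now on, the height of a point of a path is measured from the midline of that path. A step is \emph{touching} if it touches the midline. Let $d^*(x)$ and $u^*(x)$ be the numbers of down-steps and up-steps of $x$ that start on the midline.

The quantity $\min\{\text{height},0\}$ changes only along steps below the midline. It starts at $0$ for a Dyck path and at $-1$ for a path with $k+1$ up-steps, and in both cases it ends at $0$. Therefore
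\begin{equation}
\label{eq:balance}
u^-(x)=d^-(x)=e \quad\text{for } x\in D_{2k}^e, \qquad u^-(z)=d^-(z)+1=e+1 \quad\text{for } z\in E_{2k}^e .
\end{equation}

Flipping a down-step lifts the part of the path to its right by $2$ and the midline by $1$. So heights change as follows.
\begin{itemize}
\item[$(*)$] When a down-step is flipped, everything to its left sinks by $1$, everything to its right rises by $1$, and its own midpoint keeps its height. When an up-step is flipped, the roles of left and right are exchanged.
\end{itemize}
In particular, a touching step is still touching after it has been flipped.

\begin{lemma}
\label{lem:flip}
Let $x$ be any path.
\begin{enumerate}
\item[(a)] Flipping the $j$-th touching down-step of $x$ changes $d^-$ by $j-1-d^*(x)$.
\item[(b)] Flipping the $j$-th touching up-step of $x$ changes $u^-$ by $u^*(x)-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
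Let $i$ be the position of the flip. All steps mentioned below are steps of $x$.

(a) By $(*)$, the count $d^-$ gains the down-steps at positions $<i$ that end on the midline, and it loses the down-steps at positions $\geq i$ that start on the midline. Add to both sets the down-steps at positions $<i$ that start on the midline. Their sizes become $j-1$ and $d^*(x)$.

(b) By $(*)$, the count $u^-$ gains the up-steps at positions $>i$ that start on the midline, and it loses the up-steps at positions $\leq i$ that end on the midline. Add to both sets the up-steps at positions $\leq i$ that start on the midline. Their sizes become $u^*(x)$ and $j$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:factors}}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:refined}]
A path $x\in D_{2k}^e$ with $e<k$ goes above its midline, so some down-step ends on the midline. Thus the $(d^*(x)+1)$-th touching down-step exists, and $g$ flips it. By Lemma~\ref{lem:flip}(a) this preserves $d^-$, so $g(x)\in E_{2k}^e$. A path $z\in E_{2k}^e$ runs from height $-1$ to height $1$, so $u^*(z)\geq 1$. Thus the $u^*(z)$-th touching up-step exists, and $h$ flips it. By Lemma~\ref{lem:flip}(b) this preserves $u^-$, so $h(z)\in D_{2k}^{e+1}$ by \eqref{eq:balance}.

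If $x\in D_{2k}^e$ and $g(x)=z$, then $x$ arises from $z$ by flipping a touching up-step, and $u^-(x)=e$. By Lemma~\ref{lem:flip}(b), different touching up-steps of $z$ give different values of $u^-$, so $z$ determines $x$. Likewise, if $z\in E_{2k}^e$ and $h(z)=x'$, then $z$ arises from $x'$ by flipping a touching down-step, and $d^-(z)=e$. So $x'$ determines $z$ by Lemma~\ref{lem:flip}(a). Hence all mappings in the chain
\[
D_{2k}^0\xrightarrow{\ g\ }E_{2k}^0\xrightarrow{\ h\ }D_{2k}^1\xrightarrow{\ g\ }\cdots\xrightarrow{\ g\ }E_{2k}^{k-1}\xrightarrow{\ h\ }D_{2k}^k
\]
are injective. Reflection in the line $y=0$ shows that $|D_{2k}^0|=|D_{2k}^k|$, so they are all bijective. Finally, the two flips made by $f$ do not cancel, because $x$ and $f(x)$ have different numbers of flaws.
\end{proof}

This finishes the proof of the main theorem. It did not use Theorem~\ref{thm:cf}, which now follows.

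For the applications, fix $x\in D_{2k}^0$, and let $w^0=x,\ w^1=g(w^0),\ w^2=h(w^1),\ \ldots,\ w^{2k}=f^k(x)$ be its images along the chain. \emph{Move $t$} is the flip that turns $w^{t-1}$ into $w^t$. The \emph{level} of position $i$ in a path is the height of the midpoint of the $i$-th step. Every move flips a touching step, so the flipped position has level $\pm\frac12$ both before and after the move.

\begin{lemma}
\label{lem:two}
Two consecutive moves flip two different positions. Together they lower the level of each of these positions by $1$, and they raise the level of no position.
\end{lemma}

\begin{proof}
One of the moves $t$ and $t+1$ flips an up-step, say at position $a$, and the other flips a down-step, say at position $b$. We claim that $a<b$. If $t$ is odd, then $w^{t-1}$ and $w^{t+1}$ arise from $w^t$ by flipping its touching up-steps at $b$ and $a$, respectively. As $u^-(w^{t-1})<u^-(w^{t+1})$, Lemma~\ref{lem:flip}(b) gives $a<b$. If $t$ is even, they arise by flipping its touching down-steps at $a$ and $b$, respectively. As $d^-(w^{t-1})<d^-(w^{t+1})$, Lemma~\ref{lem:flip}(a) gives $a<b$. By $(*)$, the two moves therefore change the level by $-1$ at $a$ and at $b$, by $-2$ strictly between them, and by $0$ elsewhere.
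\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:once}]
Suppose that position $i$ is flipped in moves $s<t$ and in no move in between. These two flips go in opposite directions, so $t-s$ is odd, and $t\neq s+1$ by Lemma~\ref{lem:two}. Hence the moves $s,\ldots,t$ split into at least two pairs of consecutive moves. By Lemma~\ref{lem:two}, the first and the last pair each lower the level of $i$ by $1$, and no pair raises it. This is impossible, since the level of $i$ is $\pm\frac12$ in both $w^{s-1}$ and $w^t$.
\end{proof}

The last step is the encoding from \cite{MSW18}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
A path with $k+1$ up-steps has $k-1$ down-steps, so it lies in one of the sets $E_{2k}^0,\ldots,E_{2k}^{k-1}$. By Theorem~\ref{thm:refined}, the sequences $(w^0,\ldots,w^{2k})$ for $x\in D_{2k}^0$ therefore partition the paths with $k$ or $k+1$ up-steps. Encode a Dyck path by the set of positions of its up-steps. Encode a path with $k+1$ up-steps by the set of positions of its down-steps together with $2k+1$. This is a bijection onto the vertices of $O_{2k+1}$. The paths $w^{t-1}$ and $w^t$ receive disjoint sets, and by Theorem~\ref{thm:once} so do $w^{2k}$ and $w^0$. Each sequence thus becomes a cycle of length $2k+1$.

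Now go around such a cycle twice, and replace every second set by its complement. This gives a closed walk of length $4k+2$ in $M_{2k+1}$. As $2k+1$ is odd, the walk visits each set of the cycle once and its complement once. These walks are therefore cycles, and they partition the vertices of $M_{2k+1}$.
\end{proof}

\begin{thebibliography}{MNW21}

\bibitem[CF49]{CF49}
K.~L.~Chung and W.~Feller.
\newblock On fluctuations in coin-tossing.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 35(10):605--608, 1949.

\bibitem[Che08]{Che08}
Y.-M.~Chen.
\newblock The Chung-Feller theorem revisited.
\newblock {\em Discrete Math.}, 308(7):1328--1329, 2008.

\bibitem[Hod55]{Hod55}
J.~L.~Hodges.
\newblock Galton's rank-order test.
\newblock {\em Biometrika}, 42(1/2):261--262, 1955.

\bibitem[Huq09]{Huq09}
A.~Huq.
\newblock {\em Generalized Chung-Feller theorems for lattice paths}.
\newblock PhD thesis, Brandeis University, 2009. arXiv:0907.3254.

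\bibitem[KT88]{KT88}
H.~A.~Kierstead and W.~T.~Trotter.
\newblock Explicit matchings in the middle levels of the Boolean lattice.
\newblock {\em Order}, 5(2):163--171, 1988.

\bibitem[Mac09]{Mac09}
P.~A.~MacMahon.
\newblock Memoir on the theory of the partitions of numbers. Part IV.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 209:153--175, 1909.

\bibitem[MNW21]{MNW21}
T.~M\"utze, J.~Nummenpalo, and B.~Walczak.
\newblock Sparse Kneser graphs are Hamiltonian.
\newblock {\em J. London Math. Soc.}, 103(4):1253--1275, 2021. arXiv:1711.01636.

\bibitem[MSW18]{MSW18}
T.~M\"utze, C.~Standke, and V.~Wiechert.
\newblock A minimum-change version of the Chung-Feller theorem for Dyck paths.
\newblock {\em European J. Combin.}, 69:260--275, 2018. arXiv:1603.02525.

\bibitem[Nar67]{Nar67}
T.~V.~Narayana.
\newblock Cyclic permutation of lattice paths and the Chung-Feller theorem.
\newblock {\em Skand. Aktuarietidskr.}, 1967:23--30, 1967.

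\end{thebibliography}

\end{document}
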